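\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,fullpage}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\IQ{\mathbb Q}
\def\ZF{\mathbf{ZF}}
\def\ZFC{\mathbf{ZFC}}
\def\AC{\mathbf{AC}}
\def\ACD{\mathbf{AC}_{\IN}}
\def\DC{\mathbf{DC}}
\def\BPI{\mathbf{BPI}}
\def\AL{\mathbf{AL}}
\def\Eb{\mathbf{Eb}}
\def\Tr{\mathbf{Tr}}
\def\bL{\mathbf L}
\def\bA{\mathbf A}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\dn{{\downarrow}}
\def\rs{{\restriction}}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}
\theoremstyle{remark}
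\newtheorem{remark}{Remark}


\begin{document}
\title[The Amir--Lindenstrauss theorem]{The Amir--Lindenstrauss theorem and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E35, 46B26, 54D30}
\keywords{Axiom of Choice, prime ideal theorem, Dependent Choices, Eberlein spaces,
weak compactness, Markushevich bases}

\begin{abstract}
Our base theory is $\ZF$. The Amir--Lindenstrauss theorem provides every weakly compactly
generated Banach space with a Markushevich basis, and thereby shows that weakly compact sets are
Eberlein spaces. We prove that it does not follow from Dependent Choices ($\DC$) together with the
Boolean Prime Ideal theorem ($\BPI$): these axioms are consistent with a reflexive space which has
no continuous linear injection into any $c_0(I)$. We also prove that it does not imply the Axiom of
Choice, even in the presence of $\DC$ and $\BPI$. Moreover, the Amir--Lindenstrauss theorem and
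Troyanski's renorming theorem both hold in Cohen's first model, where countable choice fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}
Unless otherwise stated, no form of the Axiom of Choice $\AC$ is assumed. Following Morillon
\cite{Mo}, call a topological space \emph{Eberlein} if it is homeomorphic with a closed subset of
some cube $[0,1]^I$ which lies in $c_0(I)$. These spaces owe their place in functional analysis to
the first part of the following classical result (the definitions are recalled in
Section~\ref{sec:axioms}).

\begin{theorem*}[$\ZFC$; \cite{AL}, \cite{Tr}, see {\cite[Chapter~13]{Fab}}]
Let $X$ be a weakly compactly generated Banach space.
\begin{enumerate}[(i)]
\item \emph{(Amir--Lindenstrauss)} $X$ has a Markushevich basis. Hence there is a one-to-one
continuous linear mapping from $X$ into some $c_0(I)$, and the weakly compact subsets of $X$ are
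Eberlein.
\item \emph{(Troyanski)} $X$ has an equivalent locally uniformly rotund norm.
\end{enumerate}
\end{theorem*}

We denote these two statements by $\AL$ and $\Tr$. Morillon showed that the compactness of Eberlein
spaces needs little choice: the countable axiom of choice $\ACD$ is enough. She also pointed out
(\cite[Section~3.1]{Mo}) that the passage from arbitrary weakly compact sets to Eberlein spaces has a
proof which uses $\AC$ heavily. That proof is an induction on the density of the space, so it begins
by well-ordering a dense set.

Two questions arise. Is $\AL$ equivalent to $\AC$, as is the existence of bases in vector spaces
(\cite{Bl})? Or does it follow from $\DC+\BPI$, which already gives the theorems of Baire,
Hahn--Banach and Alaoglu? We shall answer both in the negative.

\begin{maintheorem}
If $\ZF$ is consistent, then $\ZF+\BPI$ has models $\cN_0$, $\cN_1$, $\cN_2$ with the following
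properties.
\begin{enumerate}[(i)]
\item In $\cN_0$, which is Cohen's first model, $\AL$ and $\Tr$ hold, and $\ACD$ fails.
\item In $\cN_1$, the statements $\DC$, $\AL$ and $\Tr$ hold, and $\AC$ fails.
\item In $\cN_2$, $\DC$ holds, and there is a reflexive Banach space whose unit ball is weakly
compact but not Eberlein. This space has no Markushevich basis and no one-to-one continuous linear
mapping into any $c_0(I)$.
\end{enumerate}
\end{maintheorem}

Thus $\ZF+\DC+\BPI+\AL$ lies strictly between $\ZF+\DC+\BPI$ and $\ZFC$. Parts (i) and (ii) are
Corollary~\ref{cor:positive} in Section~\ref{sec:positive}. They come from a structure theorem
(Theorem~\ref{theo:decomp}): in $\cN_0$ and $\cN_1$, every weakly compactly generated space splits
into pieces with well-ordered generating sets. For such pieces we prove $\AL$ and $\Tr$ in $\ZF$
(Theorem~\ref{theo:wo}). Part (iii) is Theorem~\ref{theo:negative} in Section~\ref{sec:negative}. It
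shows that Lindenstrauss' earlier theorem on reflexive spaces (\cite{Li}) is already beyond
$\DC+\BPI$. We also give an explicit weakly compact set which, in $\ZF+\DC$, can only be Eberlein if
there is a non-measurable set of reals (Corollary~\ref{cor:measurable}).

Our proofs use several known ideas. Halpern and L\'evy \cite{HLe} derived $\BPI$ in $\cN_0$ from the
Halpern--L\"auchli theorem, and Theorem~\ref{theo:ultra} extends their method to infinite supports.
The consistency of $\DC+\BPI+\neg\AC$ is due to Pincus \cite{Pi}; for recent work on models of $\BPI$,
see \cite{St}, \cite{Ra}, \cite{KZ} and \cite{Za}. We construct the models from scratch because we
need to control the intersections of supports: this is the only difference between $\cN_1$ and
$\cN_2$. Our projections are modelled on those obtained in $\ZFC$ from elementary submodels (see
\cite[Section~3.2]{Ku}), with definable ultrafilters in place of elementarity. They are combined by
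inclusion--exclusion, as in Hoeffding's decomposition \cite{Ho}. For the use of absoluteness to
remove choice from separable analysis, see \cite{BF}.

Section~\ref{sec:axioms} lists the statements under study. In Section~\ref{sec:ZF} we build bases and
norms in $\ZF$. In Section~\ref{sec:lines} we attach a weakly compact set to every set $E$, and we
draw a combinatorial consequence from its being Eberlein. Section~\ref{sec:models} contains the three
models. The last two sections deal with $\cN_0$ and $\cN_1$, and then with $\cN_2$.

\section{Some consequences of $\AC$} \label{sec:axioms}
\subsection{Dependent Choices and prime ideals}
We use the following two axioms (see \cite{HR}).
\begin{quote}
$\DC$: \emph{If $R$ is a binary relation on a non-empty set and every element has an $R$-successor,
then some sequence $(x_n)_{n\in\IN}$ satisfies $x_nRx_{n+1}$ for all $n$.}
\end{quote}
\begin{quote}
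$\BPI$: \emph{Every filter on a set is contained in an ultrafilter.}
\end{quote}
Filters are always proper. Recall that $\BPI$ implies the Hahn--Banach theorem, and the weak*
compactness of the closed unit ball of the dual of every normed space.

\subsection{Weakly compactly generated spaces}
Vector spaces are real. A normed space $X$ is a \emph{Banach space} if every Cauchy filter on $X$
converges. Its continuous dual is denoted by $X'$. A subset of $X$ \emph{generates} $X$ if its linear
span is dense. A Banach space is \emph{weakly compactly generated} (WCG) if it is generated by a
weakly compact set. We denote by $c_0(I)$ the space of $x\in\IR^I$ such that
$\{i:|x_i|>\varepsilon\}$ is finite for every $\varepsilon>0$, with the supremum norm.

\begin{definition}
A \emph{Markushevich basis} of $X$ is a family $(e_i,f_i)_{i\in I}$ in $X\times X'$ such that
$f_i(e_j)=\delta_{ij}$, the vectors $e_i$ generate $X$, and $\bigcap_i\ker f_i=\{0\}$.
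\end{definition}

\begin{notation}
If $H$ is the square of a seminorm, let $d_H(x,y):=2H(x)+2H(y)-H(x+y)$. This is additive in $H$, and
the triangle inequality gives
\begin{equation}\label{eq:defect}
d_H(x,y)\ge\big(\sqrt{H(x)}-\sqrt{H(y)}\big)^2 .
\end{equation}
\end{notation}

\begin{definition}
A norm $|\cdot|$ on $X$ is \emph{locally uniformly rotund} (LUR) if for every $x\in X$ and
$\varepsilon>0$ there is $\delta>0$ such that $d_{|\cdot|^2}(x,y)<\delta$ implies
$|x-y|\le\varepsilon$.
\end{definition}

We shall consider four statements:
\begin{itemize}
\item $\AL$: Every WCG space has a Markushevich basis.
\item $\AL_0$: Every WCG space has a one-to-one continuous linear mapping into some $c_0(I)$.
\item $\Eb$: Every weakly compact subset of a WCG space is Eberlein.
\item $\Tr$: Every WCG space has an equivalent LUR norm.
\end{itemize}

\begin{proposition}\label{prop:implications}
$\AL\Rightarrow\AL_0\Rightarrow\Eb$, and these implications hold space by space.
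\end{proposition}
\begin{proof}
Given a Markushevich basis, normalize it so that $\|f_i\|=1$. The mapping $x\mapsto(f_i(x))_i$ is
one-to-one and continuous from $X$ into $\ell^\infty(I)$. It sends each $e_i$, and hence all of $X$,
into the closed subspace $c_0(I)$.

Now let $T:X\to c_0(I)$ be one-to-one, linear and continuous, and let $K\subseteq X$ be weakly
compact. Compose each coordinate of $T$ with $t\mapsto(\frac{t^+}{1+t^+},\frac{t^-}{1+t^-})$. This
gives a one-to-one continuous mapping from $K$ into the Hausdorff space $[0,1]^{I\times 2}$, with
values in $c_0(I\times 2)$. It is a homeomorphism onto a closed set.
\end{proof}

\begin{remark}
With the Hahn--Banach theorem, a weakly compact set is weakly compact in its closed linear span. So,
in our three models, $\Eb$ says that all weakly compact subsets of Banach spaces are Eberlein.
\end{remark}

\section{Markushevich bases and renormings (in $\ZF$)} \label{sec:ZF}
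\subsection{Well-ordered generating sets}
\begin{remark}\label{rem:tree}
Let $M$ be an inner model of $\ZFC$ and let $T\in M$ be a tree of finite sequences. If $T$ has an
infinite branch, then it has one in $M$. Otherwise $M$ would contain an ordinal-valued function on $T$
which decreases strictly along branches.
\end{remark}

\begin{theorem}\label{theo:wo}
Let $\mu$ be an ordinal, and let $X$ be a Banach space generated by a family
$(x_\alpha)_{\alpha<\mu}$ which lies in a weakly compact set. Then $X$ has a Markushevich basis and an
equivalent LUR norm, both definable from $X$ and $(x_\alpha)_{\alpha<\mu}$.
\end{theorem}
\begin{proof}
Closed subspaces $Z$ of $X$ are weakly closed. Indeed, the Hahn--Banach theorem for the seminorm
$\operatorname{dist}(\cdot,Z)$ needs no choice here: one extends a functional along the family
$(x_\alpha)$, taking the least admissible value at each step, and then by continuity.

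Let $V$ be the set of finitely supported elements of $\IQ^\mu$, with the seminorm
$\|v\|:=\|\sum_\alpha v_\alpha x_\alpha\|$. Let $c:=\{(v,q)\in V\times\IQ:\|v\|<q\}$, a subset of the
constructible universe $\bL$. The inner model $M:=\bL[c]$ satisfies $\ZFC$, contains the seminorm, and
has a well-order definable from $c$. Let $Y$ be the Hausdorff completion of $V$, computed in $M$. We
identify $Y$ with a dense subset of $X$. The continuous linear functionals and equivalent norms on $Y$
which belong to $M$ extend by continuity to $X$, with the same bounds.

\emph{The space $Y$ is WCG in $M$.} Every $f\in X'$ is bounded on $W:=\{x_\alpha:\alpha<\mu\}$. So, in
$M$, the set $W$ is weakly bounded, hence bounded. Suppose that it is not relatively weakly compact in
$M$. We argue in $M$, as in \cite{Ja}. Some $z\in Y''$ in the weak* closure of $W$ satisfies
$\operatorname{dist}(z,Y)>\theta>0$. Choose inductively $f_n$ in the unit ball of $Y'$ and $w_n\in W$
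such that
$$f_n(w_k)=0\ \ (k<n),\qquad z(f_n)>\theta,\qquad f_k(w_n)>\theta\ \ (k\le n).$$
Back in the universe, $(w_n)$ has a weak cluster point $x\in X$, and $f_k(x)\ge\theta$ for all $k$.
But $x$ belongs to the closed span of the $w_n$, so $f_k(x)\to0$. This is a contradiction.

We may therefore apply the theorems of Amir--Lindenstrauss and Troyanski in $M$. Let
$(e_i,f_i)_{i\in I}$ be the first Markushevich basis of $Y$ with $\|f_i\|=1$, and let $|\cdot|$ be the
first equivalent LUR norm on $Y$. Extend them to $X$. The system remains biorthogonal and the $e_i$
generate $X$. Two points remain.

\emph{The $f_i$ separate the points of $X$.} Otherwise they all vanish at some $x$ with $\|x\|=2$. Let
$v_n$ be the first element of $V$ at distance at most $2^{-n}$ from $x$. Then
$$\|v_n\|\ge1,\qquad\|v_n-v_{n+1}\|\le2^{1-n},\qquad |f_i(v_n)|\le2^{-n}\ \ (i\in I).$$
By Remark~\ref{rem:tree}, some sequence in $M$ satisfies these conditions. Its limit is a non-zero
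element of $Y$ at which all $f_i$ vanish, which is impossible.

\emph{The norm $|\cdot|$ is LUR on $X$.} Otherwise the definition fails for some $x\in X$ and some
rational $\varepsilon>0$. Write $d:=d_{|\cdot|^2}$. Since $V$ is dense and well-ordered, approximating
$x$ by $v_n$ gives a sequence $(v_n,u_n)$ in $V^2$ with
$$|v_n-v_{n+1}|\le2^{1-n},\qquad d(v_n,u_n)<2^{-n},\qquad|v_n-u_n|>\varepsilon .$$
Again there is such a sequence in $M$. Let $v\in Y$ be the limit of its first coordinates. By
\eqref{eq:defect} the sequence $(u_n)$ is bounded, so $d(v,u_n)\to0$. Hence $u_n\to v$, which
contradicts the third condition.
\end{proof}

\subsection{Witnessed decompositions}
\begin{definition}\label{def:decomp}
A \emph{witnessed decomposition} of a Banach space $X$ is a family $(Q_s,W_s,<_s)_{s\in\cS}$ such
that:
\begin{enumerate}[(i)]
\item each $Q_s$ is a continuous linear projection of $X$, and $Q_sQ_t=0$ for $s\ne t$;
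\item every $x\in X$ belongs to the closed span of $\{Q_sx:s\in\cS\}$;
\item $W_s$ generates $Q_s[X]$, lies in a weakly compact subset of $Q_s[X]$, and is well-ordered by
$<_s$.
\end{enumerate}
\end{definition}

The set $\cS$ need not be well-orderable, and the norms $\|Q_s\|$ need not be bounded.

\begin{proposition}\label{prop:glue}
Let $X$ be a Banach space with a witnessed decomposition. Then:
\begin{enumerate}[(i)]
\item $X$ has a Markushevich basis;
\item $X$ has an equivalent LUR norm.
\end{enumerate}
\end{proposition}
\begin{proof}
Theorem~\ref{theo:wo} gives, simultaneously for all $s\in\cS$, a Markushevich basis
$(e_{s,i},f_{s,i})_i$ and an equivalent LUR norm $|\cdot|_s$ on $Q_s[X]$.

(i) The family $(e_{s,i},f_{s,i}\circ Q_s)_{s,i}$ is biorthogonal, and its vectors generate $X$. If
its functionals vanish at $x$, then $Q_sx=0$ for all $s$, so $x=0$.

(ii) We give a choice-free form of the Troyanski--Zizler construction (\cite{Tr}, \cite{Zi}). Dividing
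$|\cdot|_s$ by $1+\sup_{\|x\|\le1}|Q_sx|_s$, we may assume that $q_s(x):=|Q_sx|_s\le\|x\|$. Then
$(q_s(x))_s\in c_0(\cS)$ for all $x$, since this holds on a dense subspace. Fix $w:\IQ\to\,]0,1]$ with
sum $1$. For a finite set $\Lambda\subseteq\cS$ and $\rho\in\IQ^\Lambda$, let
$$R_\rho:=\sum_{s\in\Lambda}\rho_sQ_s,\qquad
c_\rho:=(1+\|R_\rho\|)^{-2}\prod_{s\in\Lambda}w(\rho_s),$$
$$F_\Lambda(x):=\sum_{s\in\Lambda}q_s(x)^2,\qquad
G_\Lambda(x):=\sum_{\rho\in\IQ^\Lambda}c_\rho\|x-R_\rho x\|^2\le\|x\|^2 .$$
For $n,k\ge1$, let $\theta_{n,k}:=\sup_{|\Lambda|\le n}(F_\Lambda+G_\Lambda/k)$. This is the square of
a seminorm, and it is at most $(n+1)\|\cdot\|^2$. So
$\|\cdot\|^2+\sum_{n,k}2^{-n-k}\theta_{n,k}$ is the square of an equivalent norm. We show that this
norm is LUR at any $x\neq0$, the case $x=0$ being trivial.

Let $\varepsilon>0$. By Definition~\ref{def:decomp}-(ii), there is $\eta>0$ such that the finite set
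$\Lambda:=\{s:q_s(x)\ge\eta\}$ is non-empty and $\|x-R_\rho x\|<\varepsilon$ for some
$\rho\in\IQ^\Lambda$. Let $n:=|\Lambda|$. Outside $\Lambda$, the numbers $q_s(x)$ have an upper bound
smaller than $\eta$. So there is $\gamma>0$ such that $F_{\Gamma}(x)\le F_\Lambda(x)-2\gamma$ whenever
$|\Gamma|\le n$ and $\Gamma\ne\Lambda$. Fix $k\ge\|x\|^2/\gamma$, and write $\theta:=\theta_{n,k}$ and
$H_\Gamma:=F_\Gamma+G_\Gamma/k$. For these $\Gamma$ we have $H_\Gamma(x)\le\theta(x)-\gamma$.

Suppose that $d_\theta(x,y)<\delta\le\gamma$. Take $\Gamma$ with $|\Gamma|\le n$ and
$H_\Gamma(x+y)>\theta(x+y)-\delta$. Then
$$2(\theta-H_\Gamma)(x)+2(\theta-H_\Gamma)(y)+d_{H_\Gamma}(x,y)<2\delta,$$
and the three terms are non-negative. Hence $\Gamma=\Lambda$ and $d_{H_\Lambda}(x,y)<2\delta$. It
follows that $d_{q_s^2}(x,y)<2\delta$ for $s\in\Lambda$, and, by \eqref{eq:defect}, that
$$\big(\|x-R_\rho x\|-\|y-R_\rho y\|\big)^2<2k\delta/c_\rho .$$
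Since the norms $|\cdot|_s$ are LUR, a small enough $\delta$, independent of $y$, gives
$\|R_\rho x-R_\rho y\|<\varepsilon$ and $\|y-R_\rho y\|<2\varepsilon$. Then $\|x-y\|<4\varepsilon$.
\end{proof}

\section{The space of lines of $E^{\IN}$} \label{sec:lines}
Incidence structures of points and lines are a known obstruction to Eberlein-type properties of
topological groups (see the use of Hrushovski's pseudoplane in \cite{BIT}). We use a very simple one.

\begin{notation}
Let $E$ be a set with at least two elements. For $p\in E^\IN$ and $n\in\IN$, the \emph{line} of
direction $n$ through $p$ is
$$\lambda_n(p):=\{q\in E^\IN:\ q_m=p_m\text{ for all }m\ne n\}.$$
Let $K_E$ consist of the lines, the singletons of $E^\IN$ and the empty set. We identify sets with
their indicator functions, and we denote by $X_E$ the closed span of $K_E$ in $\ell^\infty(E^\IN)$.
\end{notation}

Two distinct lines have at most one common point.

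\subsection{Weak compactness of $K_E$}
\begin{proposition}\label{prop:lines}
\begin{enumerate}[(i)]
\item $K_E$ is compact in the product topology.
\item On $K_E$, the product topology is the one induced by the weak topology of $X_E$.
\end{enumerate}
Thus $X_E$ is WCG.
\end{proposition}
\begin{proof}
(i) Consider an open cover. For some finite $F\subseteq E^\IN$, one of its members contains all
$z\in K_E$ disjoint from $F$. For each $p\in F$ there is a finite set $F_p\not\ni p$ such that one
member contains all $z$ with $p\in z$ and $z\cap F_p=\varnothing$. The remaining elements of $K_E$ are
lines joining some $p\in F$ to a point of $F_p$, and there are finitely many of them.

(ii) Evaluations belong to $X_E'$. Conversely, let $f\in X_E'$ with $\|f\|\le1$, and let
$\varepsilon>0$. If $z_1,\dots,z_n$ are pairwise disjoint sets in $X_E$, then $\sum_j|f(z_j)|\le1$. In
particular there is a finite set $F$ with $\sum_{p\notin F}|f(\{p\})|<\varepsilon$. Suppose that $n$
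distinct lines $\lambda$ satisfy $|f(\lambda\setminus F)|>2\varepsilon$. Remove from each
$\lambda\setminus F$ the finitely many points lying on another of these lines. We get $n$ disjoint
sets on which $|f|>\varepsilon$, so $n\le1/\varepsilon$.

Hence $|f(z)-f(z\cap F)|\le2\varepsilon$ for all $z\in K_E$ except finitely many lines. The function
$z\mapsto f(z\cap F)$ is continuous in the product topology. Lines are isolated in $K_E$, because a
line is determined by two of its points. So $f\rs K_E$ is within $2\varepsilon$ of a continuous
function. As $\varepsilon$ is arbitrary, it is continuous.
\end{proof}

\subsection{Guessing functions}
\begin{definition}
A \emph{guessing function} on $E$ is a mapping $g$ which associates to every line a subset of $E^\IN$,
such that each $g(\lambda)$ is a countable union of finite sets, and every $p\in E^\IN$ belongs to
$g(\lambda_n(p))$ for all but finitely many $n$.
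\end{definition}

This is a weak form of a winning strategy in the Gabay--O'Connor hat puzzle (see \cite{HT}): the
$n$-th player sees every coordinate of $p$ except $p_n$, and is allowed countably many guesses.

\begin{proposition}\label{prop:guess}
If $K_E$ is Eberlein, then there is a guessing function on $E$.
\end{proposition}
\begin{proof}
Let $h:K_E\to[0,1]^I$ be continuous and one-to-one, with values in $c_0(I)$, and let
$u(z):=h(z)-h(\varnothing)$. For $i\in I$ and $k\ge1$, the set $F_{i,k}:=\{p:|u_i(\{p\})|>1/k\}$ is
finite, by continuity of $u_i$ at $\varnothing$. For a line $\lambda$, let
$$g_k(\lambda):=\bigcup\{F_{i,k}:\ i\in I,\ |u_i(\lambda)|>1/k\},\qquad
g(\lambda):=\bigcup_{k\ge1}g_k(\lambda).$$
Each $g_k(\lambda)$ is finite, because $u(\lambda)\in c_0(I)$. Let $p\in E^\IN$. Since $u(\{p\})\ne0$,
we have $p\in F_{i,k}$ for some $i$ and $k$. The sequence $(\lambda_n(p))_n$ converges to $\{p\}$. So
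for all large $n$ we have $|u_i(\lambda_n(p))|>1/k$, whence $p\in g_k(\lambda_n(p))$.
\end{proof}

\begin{corollary}\label{cor:measurable}
Assume $\DC$, and let $E:=\{0,1\}^\IN$. If $K_E$ is Eberlein, then the Cantor space $E^\IN$ has a
subset which is not measurable for the usual product measure, and a subset without the Baire property.
\end{corollary}
\begin{proof}
Let $g$ be a guessing function. The sets $S_n:=\{p:p\in g(\lambda_n(p))\}$ cover $E^\IN$, and $S_n$
meets every line of direction $n$ in a countable set. If $S_n$ is measurable, it is null by Fubini's
theorem. If it has the Baire property, it is meager by the Kuratowski--Ulam theorem.
\end{proof}

So $\Eb$ fails in Shelah's model \cite{Sh} of $\ZF+\DC$, where all sets of reals have the Baire
property. This argument says nothing about $\BPI$, which itself produces irregular sets of reals.

\section{Three models of $\BPI$} \label{sec:models}
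\subsection{Three classes of posets}
Given a subset or an element $F$ of a poset, denote by $\dn F$ the initial segment (downward closed
set) that it generates. An initial segment is \emph{finitely generated} if it is $\dn F$ for a finite,
possibly empty, set $F$. An \emph{embedding} between posets is a one-to-one mapping $e$ such that
$e[\dn a]=\dn e(a)$ for all $a$, that is, an isomorphism onto an initial segment.

\begin{notation} We consider the following classes.
\begin{itemize}
\item $\cK_2$: the well-founded posets in which every $\dn a$ is finite or countable.
\item $\cK_1$: the posets of $\cK_2$ in which every $\dn a\cap\dn b$ is finitely generated.
\item $\cK_0$: the posets ordered by equality.
\end{itemize}
\end{notation}

In a poset of $\cK_1$ (in particular of $\cK_0$), the intersection of two finitely generated initial
segments is finitely generated.

\begin{remark}\label{rem:amalgam}
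Let $\cK$ be one of these classes and let $P,P'\in\cK$. Assume that $S:=P\cap P'$ is a finitely
generated initial segment of both, on which the two orders agree. Then $P\cup P'$, with the union of
the orders, belongs to $\cK$ and has $P$ and $P'$ as initial segments. For $\cK_1$, note that
$\dn a\cap\dn b=(\dn a\cap S)\cap\dn b$ when $a\in P$ and $b\in P'$.
\end{remark}

\subsection{The models}
We force over $\bL$. Let $(\cK,\kappa)$ be one of the pairs $(\cK_0,\omega)$, $(\cK_1,\omega_2)$,
$(\cK_2,\omega_2)$. A \emph{labelling} of a set $P$ is a mapping $\ell:P\to2^{<\kappa}$. A labelling
$\ell'$ \emph{refines} $\ell$ if $\ell(a)\subseteq\ell'(a)$ for all $a\in P$.

A condition $p$ consists of a poset $P_p\in\cK$, whose underlying set is a subset of $\kappa$ of size
$<\kappa$, and a labelling $\ell_p$ of $P_p$. A condition $q$ is stronger than $p$ if $P_p$ is an
initial segment of $P_q$, with the induced order, and $\ell_q$ refines $\ell_p$. Let $G$ be generic.
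Until the end of this section we argue in $\bL[G]$, which satisfies $\ZFC$.

Decreasing sequences of fewer than $\kappa$ conditions have lower bounds, obtained by taking unions. So
every sequence of constructible sets of length $<\kappa$ is constructible. In particular $\kappa$
remains regular, and $2^{\aleph_0}=\aleph_1<\kappa$ when $\kappa=\omega_2$.

The generic filter gives an order on $\kappa$ which belongs to $\cK$, and pairwise distinct elements
$a_\xi:=\bigcup_{p\in G}\ell_p(\xi)$ of $2^\kappa$. Let $A:=\{a_\xi:\xi<\kappa\}$, and let $\bA$ be the
set $A$ with the transported order.

\begin{definition}
Let $\cN$ be the class of sets which are hereditarily definable in $\bL[G]$ from $\bA$, ordinals, and
finitely many elements of $A$. We write $\cN_j$ for $\cN$ when $\cK=\cK_j$.
\end{definition}

As usual (see \cite[Chapters~13 and~14]{Je}), $\cN$ is a transitive model of $\ZF$ containing $\bA$.
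The model $\cN_0$ is Cohen's first model. There, $A$ is an infinite set of reals without a countably
infinite subset, so $\ACD$ fails.

\begin{notation}
A \emph{support} is a finitely generated initial segment of $\bA$. For a support $s$, let $D_s$ be the
class of elements of $\cN$ which are definable in $\bL[G]$ from $\bA$, $s$ and ordinals. The usual
enumeration of ordinal definable sets gives a class function $\tau$, definable from $\bA$, such that
$D_s=\{\tau(\alpha,s):\alpha\text{ an ordinal}\}$ for every support $s$.
\end{notation}

\begin{remark}\label{rem:D}
\begin{enumerate}[(i)]
\item Every element of $\cN$ belongs to some $D_s$. A subset of $\cN$ which is definable from elements
of $D_s$, in $\bL[G]$ or in $\cN$, belongs to $D_s$.
\item The function $\tau$ well-orders each $D_s$. For $Z\in\cN$, the mapping which sends $s$ to the
well-ordered set $Z\cap D_s$ belongs to $\cN$.
\item Supports are finite if $\kappa=\omega$, and at most countable otherwise. Each support $s$ has a
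\emph{canonical enumeration}: take the least $\delta<\kappa$ such that $a\mapsto a\rs\delta$ is
one-to-one on $s$, and use the well-order of $\bL$. A sequence of length $<\kappa$ of subsets of $s$ is
the image of a constructible sequence under this enumeration, so it belongs to $D_s$. In particular
$D_r\subseteq D_s$ for supports $r\subseteq s$.
\end{enumerate}
\end{remark}

\subsection{Embeddings of supports}
An embedding $e$ into $\bA$ \emph{respects} a labelling $\ell$ if $\ell(a)\subseteq e(a)$ on the domain
of $\ell$. Given supports $r\subseteq s$ and a labelling $\ell$ of $s\setminus r$, let $U(\ell)$ be the
set of embeddings $e:s\to\bA$ which fix $r$ pointwise and respect $\ell$.

Say that $\ell$ is \emph{separated} if distinct points have incomparable labels. If the identity
respects $\ell$, then it respects a separated refinement of $\ell$, namely $a\mapsto a\rs\delta$ for
large $\delta<\kappa$. If $\ell$ is separated, then
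\begin{equation}\label{eq:sep}
e(a)=e'(a')\ \Rightarrow\ a=a'\qquad(e,e'\in U(\ell);\ a,a'\in s).
\end{equation}

\begin{lemma}\label{lem:emb}
Let $r\subseteq s$ be supports.
\begin{enumerate}[(i)]
\item \emph{(Extension)} Let $B\in\cK$ have size $<\kappa$ and have $r$ as an initial segment. For
every labelling $\ell$ of $B\setminus r$, some embedding $B\to\bA$ fixes $r$ pointwise and respects
$\ell$. In particular the sets $U(\ell)$ are non-empty.
\item \emph{(Continuity)} Let $(c_\nu)$ be a sequence of length $<\kappa$ of subsets of $s$, and let
$\varphi$ be a formula with parameters in $D_r$ such that $\varphi((c_\nu))$ holds. Then there is a
separated labelling $\ell$ of $s\setminus r$, respected by the identity, such that
$\varphi((e[c_\nu]))$ holds for all $e\in U(\ell)$.
\item For every labelling $\ell$ of $s\setminus r$ and every ordinal $\alpha$, the set
$\{\tau(\alpha,e[s]):e\in U(\ell)\}$ belongs to $D_r$.
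\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $R:=\{\xi:a_\xi\in r\}$ is a finitely generated initial segment of $P_p$ for some $p\in G$.
There is a constructible copy of $(B,\ell)$ in which $R$ replaces $r$. By Remark~\ref{rem:amalgam},
every condition stronger than $p$ can be amalgamated over $R$ with such a copy. We conclude by
genericity.

(ii) Write $s=\{a_{i(\beta)}:\beta<\gamma\}$, with $\gamma<\kappa$ and $i\in\bL$ one-to-one, and let
$\vec a_i:=(a_{i(\beta)})_{\beta<\gamma}$. Both $r$ and $(c_\nu)$ are images of constructible sets
under $\vec a_i$. So there is a formula $\psi$, whose parameters are $\bA$ and ordinals, such that
$\varphi((e[c_\nu]))$ is equivalent to $\psi(e\circ\vec a_i)$ for every embedding $e$ fixing $r$
pointwise. Let $p\in G$ force $\psi(\vec a_i)$, with $i[\gamma]\subseteq P_p$. Let $\ell$ be a
separated labelling of $s\setminus r$ which is respected by the identity and refines
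$a_\xi\mapsto\ell_p(\xi)$.

Let $e\in U(\ell)$, and write $e\circ\vec a_i=\vec a_{i'}$ with $i'\in\bL$. Suppose that some $q\in G$
forces $\neg\psi(\vec a_{i'})$. We may assume that $i'[\gamma]\subseteq P_q$ and that
$\ell_q\circ i'$ refines $\ell_p\circ i$. Take in $\bL$ a permutation $\pi$ of $\kappa$ with
$\pi\circ i'=i$ and $\pi[P_q]\cap P_p=i[\gamma]$. It induces an automorphism of the forcing which fixes
the canonical name of $\bA$, so $\pi q$ forces $\neg\psi(\vec a_i)$. Since $e$ is an embedding,
$i[\gamma]$ is a finitely generated initial segment of both $P_p$ and $P_{\pi q}$, with the same order.
On it, the labels of $\pi q$ refine those of $p$. By Remark~\ref{rem:amalgam}, $p$ and $\pi q$ are
compatible, which is absurd.

(iii) Take an enumeration $\iota:\gamma\to s$ which begins with the canonical enumeration of $r$. The
order and the labelling, pulled back to $\gamma$, are constructible. The set
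$\{e\circ\iota:e\in U(\ell)\}$ is definable from these, $\bA$ and the canonical enumeration of $r$.
\end{proof}

\begin{proposition}[Interpolation]\label{prop:interp}
Assume that $\cK$ is $\cK_0$ or $\cK_1$. Let $s,t$ be supports, and let $x\in D_s$ and $Z\in D_t$ with
$x\in Z$. Then $x\in Y\subseteq Z$ for some $Y\in D_{s\cap t}$.
\end{proposition}
\begin{proof}
The set $r:=s\cap t$ is a support. Write $x=\tau(\alpha,s)$ and $Z=\tau(\beta,t)$. Continuity, applied
to $r\subseteq s\cup t$ and to the statement $\tau(\alpha,s)\in\tau(\beta,t)$, gives a separated
labelling $\ell$. Let $\ell'$ be its restriction to $s\setminus r$. If $e\in U(\ell')$, then
$e\cup\Id_t$ is one-to-one because $\ell$ is separated. It is an embedding on the initial segments $s$
and $t$, so it is an embedding, and it belongs to $U(\ell)$. Thus
$Y:=\{\tau(\alpha,e[s]):e\in U(\ell')\}$ is contained in $Z$. It contains $x$, and it belongs to $D_r$
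by Lemma~\ref{lem:emb}-(iii).
\end{proof}

\subsection{$\AC$ and $\DC$}
\begin{proposition}\label{prop:DC}
\begin{enumerate}[(i)]
\item The set $A$ is not well-orderable in $\cN$.
\item $\cN_1$ and $\cN_2$ satisfy $\DC$.
\item Every sequence $(x_n)_{n\in\IN}\in\bL[G]$ of elements of $\cN_2$ belongs to $\cN_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Otherwise $A\subseteq D_r$ for some support $r$. Let $a\in A\setminus r$ and $s:=r\cup\dn a$. Since
$a$ is an allowed parameter, continuity gives $\ell$ such that $e(a)=a$ for all $e\in U(\ell)$. Refine
$\ell$ so that the label of $a$ is no longer an initial part of $a$. Then $U(\ell)$ is empty, contrary
to Lemma~\ref{lem:emb}-(i).

(ii) We move a chain of supports into a single support (compare \cite{KS}). Let $R\in D_r$ be a
relation as in $\DC$. In $\bL[G]$, choose $x_n=\tau(\alpha_n,s_n)$ with $x_nRx_{n+1}$ and
$r\subseteq s_0\subseteq s_1\subseteq\cdots$. By continuity there are labellings $\ell_n$ of
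$s_{n+1}\setminus r$, respected by the identity, such that
$$\tau(\alpha_n,e[s_n])\ R\ \tau(\alpha_{n+1},e[s_{n+1}])\qquad(e\in U(\ell_n)).$$
As $\kappa$ has uncountable cofinality, a single labelling $\ell$ of $\bigcup_ns_n\setminus r$ refines
all the $\ell_n$. Let $B$ be $\bigcup_ns_n$ with a new greatest element, which receives the empty
label. Then $B\in\cK$, so some embedding $e:B\to\bA$ fixes $r$ pointwise and respects $\ell$. The set
$e[B]$ is a support and $(\alpha_n)_n\in\bL$. By Remark~\ref{rem:D}-(iii), the sequence
$(\tau(\alpha_n,e[s_n]))_n$ belongs to $D_{e[B]}$.

(iii) With $\cK_2$, one can add to any condition a new point whose predecessors form a given countable
initial segment. By genericity, every countable subset of $A$ lies in a support. So there is a support
$s$ with $x_n=\tau(\alpha_n,s)$ for all $n$, and $(\alpha_n)_n\in\bL$.
\end{proof}

\subsection{Definable ultrafilters}
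We need the following case of the Halpern--L\"auchli theorem.

\begin{theorem*}[{\cite[Theorem~1]{HLa}}]
Let $T_1,\dots,T_d$ be finitely branching rooted trees of height $\omega$ without maximal nodes, and
let $\chi:\prod_iT_i\to\{0,1\}$. Then there are nodes $t_i\in T_i$, all of the same height, and finite
sets $F_i\subseteq T_i$, such that each immediate successor of $t_i$ is below or equal to an element of
$F_i$, and $\chi$ is constant on $\prod_iF_i$.
\end{theorem*}

\begin{remark}\label{rem:HL}
The space of all such $\chi$ is compact. So there are finite sets $W_i\subseteq T_i$ such that the
conclusion holds, with $F_i\subseteq W_i$, for every $\chi:\prod_iW_i\to\{0,1\}$.
\end{remark}

\begin{theorem}\label{theo:ultra}
Let $r$ be a support. Every filter of $\cN$ which belongs to $D_r$ is contained in an ultrafilter of
$\cN$ which belongs to $D_r$. In particular $\cN_0$, $\cN_1$ and $\cN_2$ satisfy $\BPI$.
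\end{theorem}
\begin{proof}
Let $\Omega\in D_r$ be the underlying set. By recursion along the well-order of $D_r$, extend the given
filter to a filter $\cF\in D_r$ which is maximal among the filters on $\Omega$ belonging to $D_r$. Call
a subset of $\Omega$ \emph{null} if its complement is in $\cF$.

Suppose that some $b\subseteq\Omega$ in $\cN$ is neither null nor in $\cF$. Write $b=\tau(\alpha,s)$
with $s\supseteq r$. By maximality, $s\ne r$. For an embedding $e:s\to\bA$, let
$$b^e_0:=\Omega\cap\tau(\alpha,e[s]),\qquad b^e_1:=\Omega\setminus b^e_0 .$$
By continuity, there is a separated labelling $\ell_0$ of $s\setminus r$ such that $b^e_j\notin\cF$ for
all $e\in U(\ell_0)$ and $j\in\{0,1\}$. All labellings of $s\setminus r$ below refine $\ell_0$.

\emph{Step 1: obstructions.} An \emph{obstruction} in $U(\ell)$ is a finite sequence $(e_1,\dots,e_k)$
in $U(\ell)$ such that both $\bigcap_mb_0^{e_m}$ and $\bigcap_mb_1^{e_m}$ are null.

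Every $U(\ell)$ contains an obstruction. Indeed, for each $j$, the family $\{b^e_j:e\in U(\ell)\}$
belongs to $D_r$ and is not contained in $\cF$. By maximality, finitely many of its members have a null
intersection. Concatenate the sequences obtained for $j=0$ and $j=1$.

Given an obstruction $(e_m)$ in $U(\ell)$, apply continuity to the support $u:=\bigcup_me_m[s]$, the
sequence $(e_m[s])_m$, and the statement that the two intersections are null. We get a separated
labelling $\ell'$ of $u\setminus r$, respected by the identity. Lengthening its labels, we may assume
that each $\ell^m:=\ell'\circ e_m\rs(s\setminus r)$ refines $\ell$. These labellings have the following
property.
\begin{quote}
$(*)$ If $e'_m\in U(\ell^m)$ for all $m$, and if $e'_m(a)=e'_{m'}(a)$ whenever $e_m(a)=e_{m'}(a)$, then
$(e'_m)$ is an obstruction.
\end{quote}
Indeed, by \eqref{eq:sep}, the rule $e_m(a)\mapsto e'_m(a)$ defines a mapping on $u$. It fixes $r$,
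sends $u\setminus r$ outside $r$, and respects the separated labelling $\ell'$, so it is one-to-one. It
is an embedding on each initial segment $e_m[s]$. Hence it belongs to $U(\ell')$.

\emph{Step 2: a single type.} Given an obstruction, let $S_{mm'}:=\{a\in s:e_m(a)=e_{m'}(a)\}$. By
\eqref{eq:sep}, $e_m[S_{mm'}]=e_m[s]\cap e_{m'}[s]$. So $S_{mm'}$ is an initial segment of $s$
containing $r$, and it is finitely generated if $\cK=\cK_1$. The \emph{type} of the obstruction is the
finite set of all the $S_{mm'}$. It contains $s$.

We claim that there are a labelling $\ell_*$ and a type $\cL$ such that $U(\ell)$ contains an
obstruction of type $\cL$ for every refinement $\ell$ of $\ell_*$. There are fewer than $\kappa$ finite
sets of subsets of $s$, since either $s$ is finite or $2^{\aleph_0}<\kappa$. If the claim were false,
we could exclude these sets one after the other by successive refinements, taking unions at limit
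stages. As $\kappa$ is regular, we would end with a labelling $\ell$ such that $U(\ell)$ contains no
obstruction. This contradicts Step~1.

\emph{Step 3: finitely many blocks.} For $a\in s\setminus r$, let $S(a)$ be the intersection of the
members of $\cL$ containing $a$. For $a\in r$, let $S(a):=r$. Each $S(a)$ is an initial segment
containing $a$, and $a'\in S(a)$ implies $S(a')\subseteq S(a)$. The equivalence relation $S(a)=S(a')$
partitions $s\setminus r$ into finitely many blocks $C_1,\dots,C_d$. Let
$J(a):=\{i:C_i\subseteq S(a)\}$. Then:
\begin{itemize}
\item $J(a)=\varnothing$ for $a\in r$, and $i\in J(a)$ for $a\in C_i$;
\item $J(a')\subseteq J(a)$ for $a'\in S(a)$, in particular for $a'\le a$.
\end{itemize}
Given an obstruction of type $\cL$, write $m\sim_im'$ if $e_m$ and $e_{m'}$ agree on $C_i$. If
$a\in S_{mm'}$, then $S(a)\subseteq S_{mm'}$. Therefore
\begin{equation}\label{eq:blocks}
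e_m(a)=e_{m'}(a)\ \Rightarrow\ m\sim_im'\text{ for all }i\in J(a).
\end{equation}

\emph{Step 4: the trees.} We build trees $T_1,\dots,T_d$ level by level. Each node of $T_i$ carries a
labelling of $C_i$, and the root carries $\ell_*\rs C_i$. Suppose that level $h$ is built, and consider
each tuple $(t_1,\dots,t_d)$ of nodes of height $h$. The union $\ell$ of their labellings refines
$\ell_*$. Choose an obstruction $(e_m)$ of type $\cL$ in $U(\ell)$, with labellings $\ell^m$ as in
Step~1. For every $i$ and every class of $\sim_i$, give $t_i$ a new immediate successor carrying
$\ell^m\rs C_i$, where $m$ is any element of the class. This does not depend on the choice of $m$.

The trees are finitely branching and have no maximal node, and the labellings are refined along
branches. Let $W:=\prod_iW_i$ be the finite set given by Remark~\ref{rem:HL}.

\emph{Step 5: a grid of embeddings.} Let $B:=\{(a,w\rs J(a)):a\in s,\ w\in W\}$, with
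$(a',v')\le(a,v)$ if $a'\le a$ and $v'\subseteq v$. We identify $a\in r$ with $(a,\varnothing)$. For
each $w\in W$, the mapping $\pi_w:a\mapsto(a,w\rs J(a))$ is an embedding of $s$ into $B$. The finitely
many ranges cover $B$. So $B$ has size $<\kappa$ and belongs to $\cK_2$, and it belongs to $\cK_0$ if
$\cK=\cK_0$. Moreover,
$$\dn\pi_w(a)\cap\dn\pi_{w'}(a')=\pi_w[\dn a\cap\dn a'\cap C],\quad\text{where }
C:=\{c\in s:w\rs J(c)=w'\rs J(c)\}.$$
The set $C$ is the union of the finitely many sets $S(c)$, $c\in C$. If $\cK=\cK_1$, these are finitely
generated, so $B\in\cK_1$. Thus $B\in\cK$ in all cases.

For $a\in C_i$, give the point $(a,v)$ of $B$ the label that the node $v(i)$ assigns to $a$. By
Lemma~\ref{lem:emb}-(i), some embedding $g:B\to\bA$ fixes $r$ pointwise and respects these labels. Let
$g_w:=g\circ\pi_w$. On each $C_i$, the embedding $g_w$ respects the labelling carried by $w(i)$.
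Also, $g_w(a)=g_{w'}(a)$ whenever $w\rs J(a)=w'\rs J(a)$.

\emph{Step 6: the contradiction.} The finitely many sets $\bigcap_{w\in W}b^{g_w}_{\chi(w)}$, for
$\chi:W\to\{0,1\}$, cover $\Omega$. Fix $\chi$ such that this intersection is not null. By
Remark~\ref{rem:HL} there are nodes $t_i$ of the same height and sets $F_i\subseteq W_i$ as in the
Halpern--L\"auchli theorem. Let $j$ be the value of $\chi$ on $\prod_iF_i$.

Consider the obstruction $(e_m)$ chosen in Step~4 for $(t_1,\dots,t_d)$. For each $i$ and each class of
$\sim_i$, choose an element of $F_i$ above or equal to the corresponding successor of $t_i$. This gives
tuples $w^m\in\prod_iF_i$ such that $w^m(i)$ depends only on the $\sim_i$-class of $m$, and
$e'_m:=g_{w^m}$ belongs to $U(\ell^m)$. If $e_m(a)=e_{m'}(a)$, then $w^m$ and $w^{m'}$ agree on $J(a)$
by \eqref{eq:blocks}, so $e'_m(a)=e'_{m'}(a)$. By $(*)$, the set $\bigcap_mb_j^{e'_m}$ is null. But it
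contains $\bigcap_{w\in W}b^{g_w}_{\chi(w)}$, which is not null.
\end{proof}

\begin{corollary}\label{cor:point}
Let $Z$ be a non-empty compact Hausdorff space of $\cN$. If $Z$ and its topology belong to $D_r$, then
$Z\cap D_r\ne\varnothing$.
\end{corollary}
\begin{proof}
Take the limit of an ultrafilter on $Z$ which belongs to $D_r$.
\end{proof}

\section{$\AL$ and $\Tr$ in the models $\cN_0$ and $\cN_1$} \label{sec:positive}
In this section we work in $\cN_0$ or in $\cN_1$. By Theorem~\ref{theo:ultra}, the theorems of
Hahn--Banach and Alaoglu are available.

\begin{notation}
Let $X$ be a Banach space generated by a weakly compact set $K$, and let $B'$ be the closed unit ball
of $X'$ with its weak* topology. Fix a support $r_0$ such that $K$ and the normed space $X$ belong to
$D_{r_0}$. Let $\cS$ be the set of supports containing $r_0$. For $s\in\cS$, let $X_s$ be the norm
closure of $X\cap D_s$.
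\end{notation}

The set $\cS$ is closed under unions and intersections of two elements. Each $X_s$ is a closed
subspace, since $X\cap D_s$ is a vector space over $\IQ$. By Remark~\ref{rem:D}-(ii), all the families
indexed by $\cS$ which are defined below belong to the model.

\subsection{Commuting projections}
\begin{proposition}\label{prop:proj}
Let $s,t\in\cS$.
\begin{enumerate}[(i)]
\item For $y\in X_s$, $\|y\|=\sup\{f(y):f\in B'\cap D_s\}$.
\item For every $x\in X$ there is a unique $P_sx\in X_s$ such that $f(P_sx)=f(x)$ for all
$f\in X'\cap D_s$. The mapping $P_s$ is a linear projection onto $X_s$, of norm at most $1$. Moreover
$P_s[K]\subseteq K$, and $K\cap D_s$ generates $X_s$.
\item $P_sP_t=P_{s\cap t}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $y\in X\cap D_s$, apply Corollary~\ref{cor:point} to $\{f\in B':f(y)=\|y\|\}$. The general case
follows by density.

(ii) Let $Z_s:=\bigcap\{\ker f:f\in X'\cap D_s\}$. By (i), $\|y\|\le\|y+z\|$ for $y\in X_s$ and
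$z\in Z_s$. So the sum $X_s+Z_s$ is direct, and its projection onto $X_s$ has norm at most $1$.

Let $K_s\subseteq K\cap X_s$ be the weak closure of $K\cap D_s$, and let $x\in K$. Take
$f_1,\dots,f_n\in X'\cap D_s$, and closed intervals $I_j\ni f_j(x)$ with rational endpoints. The set
$$\{y\in K:\ f_j(y)\in I_j\text{ for }1\le j\le n\}$$
is weakly compact, contains $x$, and belongs to $D_s$. By Corollary~\ref{cor:point} it meets $K_s$. By
compactness, some $y\in K_s$ lies in all these sets, and then $x-y\in Z_s$.

Thus $X_s+Z_s$ contains $K$, so it is dense. The projection extends by continuity to a mapping
$P_s:X\to X_s$, and $x-P_sx\in Z_s$ for all $x$. We have seen that $P_s[K]\subseteq K_s$, so $K_s$
generates $X_s$. Closed subspaces are weakly closed, so $K\cap D_s$ also generates $X_s$.

(iii) The characterization in (ii) gives $P_rP_u=P_uP_r=P_r$ whenever $r\subseteq u$ in $\cS$. Now let
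$r:=s\cap t$. We claim that
\begin{equation}\label{eq:indep}
\|P_sz\|\le\|P_rz\|\qquad(z\in X_t).
\end{equation}
We may assume that $z\in X\cap D_t$. Let $f\in B'\cap D_s$, and let $q\le f(z)$ be rational. The closed
set $Z:=\{g\in B':g(z)\ge q\}$ belongs to $D_t$ and contains $f$. By Proposition~\ref{prop:interp}, it
has a non-empty subset $Y\in D_r$. By Corollary~\ref{cor:point}, the closure of $Y$ contains some
$g\in D_r$. Then $q\le g(z)=g(P_rz)\le\|P_rz\|$. Hence $f(P_sz)=f(z)\le\|P_rz\|$, and \eqref{eq:indep}
follows from (i).

Given $x\in X$, apply \eqref{eq:indep} to $z:=P_tx-P_rx$. Since $P_rz=0$, we get
$P_sP_tx=P_sP_rx=P_rx$.
\end{proof}

\begin{notation}
For $s\in\cS$, let $m(s)$ be the finite set of maximal elements of $s$ which are not in $r_0$. For
$a\in m(s)$, let $\cS(s,a):=\{t\in\cS:t\subseteq s,\ a\notin t\}$. This set contains $r_0$ and is
directed by inclusion.
\end{notation}

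\begin{lemma}\label{lem:limit}
Let $s\in\cS$ and $a\in m(s)$. For every $x\in X$, the net $(P_tx)_{t\in\cS(s,a)}$ converges in norm to
a point $P_{s,a}x$. The mappings $P_{s,a}$ are projections of norm at most $1$, which commute with each
other and with all the $P_u$. If $u\in\cS$ and $a\notin u$, then $P_{s,a}P_u=P_{s\cap u}$.
\end{lemma}
\begin{proof}
First let $x\in K$. The net lies in $K$, so it has a weak cluster point $y$. This point belongs to the
norm closure of the subspace $\bigcup_{t\in\cS(s,a)}X_t$, whence $P_ty\to y$. For $t\subseteq u$ we
have $P_tP_ux=P_tx$, and $P_t$ is weakly continuous. So $P_ty=P_tx$ for all $t\in\cS(s,a)$, and
$P_tx\to y$.

Since $K$ generates the complete space $X$ and $\|P_t\|\le1$, the net converges for every $x\in X$. The
remaining assertions follow from Proposition~\ref{prop:proj}-(iii) by taking limits. For the last one,
note that $s\cap u\in\cS(s,a)$.
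\end{proof}

In $\cN_0$, $P_{s,a}$ is simply $P_{s\setminus\{a\}}$.

\subsection{The decomposition}
\begin{lemma}\label{lem:wf}
Strict inclusion is well-founded on $\cS$.
\end{lemma}
\begin{proof}
Let $\operatorname{rk}$ be the rank function of $\bA$. Associate to a support $s$ the natural sum of
the ordinals $\omega^{\operatorname{rk}(a)}$, where $a$ ranges over the maximal elements of $s$. If
$t\subsetneq s$, the maximal elements of $t$ are obtained from those of $s$ by removing at least one,
and adding finitely many elements, each strictly below a removed one. So the natural sum decreases.
\end{proof}

\begin{theorem}\label{theo:decomp}
In $\cN_0$ and in $\cN_1$, every WCG space has a witnessed decomposition.
\end{theorem}
\begin{proof}
For $s\in\cS$, let
$$Q_s:=P_s\prod_{a\in m(s)}(\Id-P_{s,a}).$$
We check the three conditions of Definition~\ref{def:decomp}.

(i) The $Q_s$ are products of commuting projections, so they are commuting projections, and
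$Q_s=Q_sP_s$. Suppose that $s\not\subseteq u$. As $u$ is an initial segment containing $r_0$, some
$a\in m(s)$ is not in $u$. Then $P_s(\Id-P_{s,a})P_u=0$ by Lemma~\ref{lem:limit}. Hence $Q_sP_u=0$, and
$Q_sQ_u=0$. Of two distinct supports, one is not contained in the other, so $Q_sQ_u=0$ whenever
$s\ne u$.

(ii) Let $x\in X$, and let $Z$ be the closed span of $\{Q_sx:s\in\cS\}$. We show by induction on $s$
(Lemma~\ref{lem:wf}) that $P_sx\in Z$. Expanding the product gives
$$P_sx=Q_sx-\sum_{\varnothing\ne F\subseteq m(s)}(-1)^{|F|}\Big(\prod_{a\in F}P_{s,a}\Big)x .$$
Each term $(\prod_{a\in F}P_{s,a})x$ is an iterated limit of vectors $P_tx$, where
$t=\bigcap_{a\in F}t_a$ and $t_a\in\cS(s,a)$. Such a $t$ is a proper subset of $s$, so these vectors
belong to $Z$. This completes the induction. Finally, $x\in D_s$ for some $s\in\cS$, and then
$x=P_sx\in Z$.

(iii) Let $W_s:=Q_s[K\cap D_s]$. It generates $Q_s[X]=Q_s[X_s]$ by Proposition~\ref{prop:proj}-(ii),
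and it lies in the weakly compact set $Q_s[K]$. The well-order of $K\cap D_s$ given by
Remark~\ref{rem:D}-(ii) induces a well-order of $W_s$, uniformly in $s$.
\end{proof}

\subsection{Consequences}
\begin{corollary}\label{cor:positive}
The models $\cN_0$ and $\cN_1$ satisfy $\AL$, $\AL_0$, $\Eb$ and $\Tr$. Hence, if $\ZF$ is consistent:
\begin{enumerate}[(i)]
\item $\BPI+\AL+\Tr$ does not imply $\ACD$, nor that $\IR$ is well-orderable;
\item $\DC+\BPI+\AL+\Tr$ does not imply $\AC$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{theo:decomp} with Propositions~\ref{prop:glue} and~\ref{prop:implications}. Then
use Theorem~\ref{theo:ultra} and Proposition~\ref{prop:DC}.
\end{proof}

\begin{question}
Does $\BPI+\Eb$ imply $\AL$?
\end{question}

\section{$\DC+\BPI$ and weakly compact sets which are not Eberlein} \label{sec:negative}
\subsection{Guessing functions in $\cN_2$}
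\begin{proposition}\label{prop:noguess}
In $\cN_2$, there is no guessing function on $A$.
\end{proposition}
\begin{proof}
We argue in $\bL[G]$. By Proposition~\ref{prop:DC}-(iii), the set $A^\IN$ and its lines are the same
there as in $\cN_2$. Suppose that $g\in D_r$ is a guessing function. By extension, there is a support
$s$ which is the disjoint union of $r$, of distinct minimal elements $p_n$ ($n\in\IN$), and of a point
$c$ whose strict predecessors are exactly the $p_n$. Let $p:=(p_n)_n$, and fix $n$ with
$p\in g(\lambda_n(p))$. Continuity, applied to the sequence $(\{p_m\})_m$, gives a labelling $\ell$ of
$s\setminus r$ such that
$$e\circ p\in g(\lambda_n(e\circ p))\qquad(e\in U(\ell)).$$
Let $B$ be the union of $\aleph_1$ copies of $s$ which share the initial segment
$s\setminus\{p_n,c\}$ and are otherwise disjoint. Label each copy by $\ell$. Then $B\in\cK_2$ and
$|B|<\kappa$, so Lemma~\ref{lem:emb}-(i) applies. We obtain $\aleph_1$ embeddings $e\in U(\ell)$ which
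agree at every $p_m$ with $m\ne n$, and take distinct values at $p_n$. The points $e\circ p$ lie on a
single line $\lambda$, and they all belong to $g(\lambda)$. But $g(\lambda)$ is at most countable in
$\bL[G]$.
\end{proof}

\begin{remark}
Below two distinct copies of $c$, the common part of $B$ is the infinite antichain $\{p_m:m\ne n\}$.
This is what the class $\cK_1$ forbids. Note also that all reals of $\cN_2$ are constructible, so that
$\IR$ is well-orderable there. The obstruction is thus different from that of
Corollary~\ref{cor:measurable}.
\end{remark}

\subsection{A reflexive space without a Markushevich basis}
We use the factorization lemma of Davis, Figiel, Johnson and Pe{\l}czy\'nski.

\begin{theorem*}[$\ZFC$; {\cite[Lemma~1]{DFJP}}]
Let $W$ be a convex, symmetric, relatively weakly compact subset of a Banach space $X$ with closed unit
ball $B_X$. For $n\ge1$, let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_X$. Then the space $Y$ of all
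$x\in X$ such that $\|x\|_Y:=(\sum_n\|x\|_n^2)^{1/2}$ is finite is a reflexive Banach space. Its unit
ball contains $W$, and the inclusion $Y\to X$ is continuous.
\end{theorem*}

\begin{theorem}\label{theo:negative}
The following statements hold in the model $\cN_2$ of $\ZF+\DC+\BPI$.
\begin{enumerate}[(i)]
\item The weakly compact set $K_A$ is not Eberlein.
\item There is a reflexive Banach space $Y$ whose closed unit ball is weakly compact but not Eberlein.
The space $Y$ has no Markushevich basis and no one-to-one continuous linear mapping into any $c_0(I)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Use Propositions~\ref{prop:lines}, \ref{prop:guess} and~\ref{prop:noguess}.

(ii) By Proposition~\ref{prop:DC}-(iii), $K_A$ and $X_A$ are the same in $\cN_2$ and in $\bL[G]$: each
element of $X_A$ is the limit of a sequence of rational combinations of elements of $K_A$. In $\bL[G]$,
the set $K_A$ is weakly compact by Proposition~\ref{prop:lines}. By Krein's theorem, the convex hull
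$W$ of $K_A\cup-K_A$ is relatively weakly compact. Let $Y$ be the associated reflexive space. It is a
subset of $\cN_2$ and, with its norm, is definable from $A$. So it belongs to $\cN_2$.

A Cauchy filter of $\cN_2$ on $Y$ generates one in $\bL[G]$, so $Y$ is complete in $\cN_2$. A weakly
open cover of the unit ball $B_Y$ in $\cN_2$ is also one in $\bL[G]$, so $B_Y$ is weakly compact in
$\cN_2$.

We now work in $\cN_2$. The canonical image of $B_Y$ in the unit ball of $Y''$ is weak* compact, and it
is weak* dense by Goldstine's theorem, which follows from the Hahn--Banach theorem. So $Y$ is
reflexive. The inclusion $B_Y\to X_A$ is one-to-one and weakly continuous, so it is a homeomorphism
onto its range for the weak topologies. Thus $K_A$ is homeomorphic with a closed subset of $B_Y$, and
$B_Y$ is not Eberlein by (i). We conclude by Proposition~\ref{prop:implications}.
\end{proof}

\begin{corollary}
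If $\ZF$ is consistent, then each of $\AL$, $\AL_0$ and $\Eb$ is independent of $\ZF+\DC+\BPI$, and is
strictly weaker than $\AC$ over this theory.
\end{corollary}
\begin{proof}
Use Theorem~\ref{theo:negative} and Corollary~\ref{cor:positive}.
\end{proof}

\begin{question}
Does $\Tr$ hold in $\cN_2$?
\end{question}

\end{document}
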